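# Kissing polynomials at all frequencies: uniform strong asymptotics and the location of the kissing points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain large-degree strong asymptotics for the polynomials orthogonal with respect to $e^{i\omega x}$ on $[-1,1]$, uniformly for all $\omega\ge0$. The error is $O(n^{-1/3})$ at worst, and no frequencies or degrees are excluded. For large odd $n$ we also locate every frequency at which the monic polynomial of degree $n$ fails to exist.

## 1. Introduction

Let $\omega\geq0$ and $\lambda=\omega/n$. Throughout, $p$ is any nonzero polynomial of degree at most $n$ with
$$\int_{-1}^1p(t)\,t^je^{i\omega t}\,dt=0,\qquad 0\le j<n.$$
Such a $p$ always exists. A solution of degree less than $n$ exists exactly when the Hankel determinant
$$D_n(\omega)=\det\Big(\int_{-1}^1t^{j+l}e^{i\omega t}dt\Big)_{j,l=0}^{n-1}$$
vanishes. The positive zeros of $D_n$ are called *kissing points*. Put
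$$S=\sqrt{4+\lambda^2},\qquad \rho=\frac{2+S}{\lambda},\qquad h(\lambda)=2\log\rho-S .$$
Then $h'=-S/\lambda$. Let $\lambda_0=1.32548\ldots$ be the zero of $h$, and let $S_0=S(\lambda_0)$.

**Previous results.**

* Deaño [D] proved existence, strong asymptotics with error $O(1/n)$, and convergence of the zeros to one arc, for fixed $\lambda<\lambda_0$.
* Celsus and Silva [CS] treated fixed $\lambda>\lambda_0$, where there are two arcs. They exclude odd degrees near a theta divisor.
* Barhoumi [B] allowed Jacobi-type factors and treated $\lambda=\lambda_0$, with error $O(n^{-1/2})$.
* Barhoumi, Celsus and Deaño [BCD] found the phase portrait for complex $\lambda$ and the asymptotics of the recurrence coefficients, along subsequences in the two-arc region. Their double scaling limits include an approach to $\lambda_0$ on the scale $1/n$.
* Celsus, Deaño, Huybrechs and Iserles [CDHI] proved that even degrees have no kissing points, and studied $\omega\to\infty$ for fixed $n$.

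**What is new.** These results leave out three regimes: the passage from one arc to two, the regime $n\to\infty$ with $\omega/n\to\infty$, and the neighbourhoods of the kissing points. Theorems 1 and 2 below include all three, and together cover every $\omega\ge0$. Theorem 4 locates the $j$-th kissing point uniformly in $j\geq1$. In particular, for odd $n$ the monic polynomial first fails to exist at
$$\omega=\lambda_0n+\frac{\lambda_0}{2S_0}\log\frac{8\pi S_0^3\,n}{\lambda_0^2}+O\Big(\frac{\log^2n}{n}\Big).$$
We consider only real $\omega$ and the unmodified weight. The formulas are stated outside small neighbourhoods of the turning points.

**Sources of the methods.** The Airy and Bessel models come from [DKMVZ, KMVV]. Hermite models for the birth of a cut with real weights are due to [E, C, BL, Mo], and to [BLM] for growing degree. Our adapted local coordinate is in the spirit of [BL]. Overlapping one-arc and two-arc expansions appear for a different problem in [FK]. We smooth the jumps as in [MM], and view the outer solution as a spinor as in [BM]. The two-arc geometry is due to [CS]; we rederive it because we need uniform estimates.

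The constants $c,C>0$, and those implied by $O$ and $\asymp$, never depend on $n$ or $\omega$. They may depend on the parameter $\delta$ below.

## 2. Results

### One arc and the transition

Write $z=(w+w^{-1})/2$ with $|w|>1$, and set
$$\phi(w)=\log w+\frac{i\lambda}4\Big(w-\frac1w\Big).$$
For $1\le\lambda\le2$ define
$$N=\frac{4nS^3}{\lambda^2},\qquad s_j=\frac{(-1)^ne^{-nh(\lambda)}\,j!}{\sqrt{2\pi}\,N^{j+1/2}},\qquad \beta(w)=\frac{w+i/\rho}{w-i\rho}.$$
Let $k$ be the least $j\geq0$ with $|s_j|\le1$, or $\infty$ if there is none. With $1/s_{-1}=0$, put
$$G_0(w)=1+s_k\beta(w)+\frac1{s_{k-1}\beta(w)} .$$
For $0\le\lambda<1$ put instead $k=0$, $\beta=G_0=1$ and $\rho=4$. In both cases let $\chi_0(z)=-\operatorname{sgn}\operatorname{Im}z$ if $|w|<\rho$, and $\chi_0(z)=0$ otherwise.

**Theorem 1.** *Fix $\delta>0$. Suppose that $0\le\lambda\le2$ and that $\eta=(k+1)^2/n$ is sufficiently small. Then $p$ is unique up to a constant factor, which can be chosen so that*
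$$\begin{aligned}(1-w^{-2})^{1/2}e^{i\omega z/2}p(z)={}&e^{n\phi(w)}\beta(w)^k\,[G_0(w)+O(\eta)]\\&-i\chi_0(z)\,w^{-1}e^{-n\phi(w)}\beta(1/w)^k\,[G_0(1/w)+O(\eta)].\end{aligned}$$
*This holds for all $z\notin[-1,1]$ at distance at least $\delta$ from $\pm1$ and, if $\lambda\ge1$, from $2i/\lambda$.*

For fixed $\lambda<\lambda_0$ this gives Deaño's outer and oscillatory formulas. At $\lambda=\lambda_0$ it identifies the $O(n^{-1/2})$ error of [B] as $s_0\beta$, up to $O(1/n)$. The theorem remains valid up to $\omega=\lambda_0n+c\sqrt n\log n$.

### Two arcs

For $\lambda>\lambda_0$, let $x\in(0,1)$ be the unique solution of
$$I(\lambda,x):=\lim_{T\to\infty}\int_{-T}^{T}\left(\sqrt{\frac{(t-2/\lambda)^2+x^2}{1+t^2}}-1\right)dt=0 .$$
Put $a=x+2i/\lambda$ and $R(z)=\sqrt{(z^2-1)(z-a)(z+\bar a)}\sim z^2$. Define
$$\Phi(z)=\frac{i\lambda}2\int_1^z\frac{(t-a)(t+\bar a)}{R(t)}\,dt,\qquad v(z)=\int_\infty^z\frac{dt}{R(t)} .$$
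By Lemma 6, the set $\operatorname{Re}\Phi=0$ contains arcs $\gamma_1$ from $-1$ to $-\bar a$, $\sigma$ from $-\bar a$ to $a$, and $\gamma_2$ from $a$ to $1$. The cut of $R$ is $\gamma=\gamma_1\cup\gamma_2$, and the paths of integration avoid $\gamma\cup\sigma$. Fix a large absolute constant $r_0$ such that $\gamma\subset\{|z|<r_0/2\}$ for all $\lambda$ (Lemma 7).

Using principal roots, define the positive numbers
$$L=\int_{\mathbb R}\frac{dt}{\sqrt{(1+t^2)((t-2/\lambda)^2+x^2)}},\qquad M=\int_{-x}^x\frac{2\,ds}{\sqrt{(x^2-s^2)(1-(s+2i/\lambda)^2)}},$$
$$\kappa(\lambda)=\frac\lambda{2\pi}\int_{-x}^x\sqrt{\frac{x^2-s^2}{1-(s+2i/\lambda)^2}}\,ds,\qquad \nu=n\kappa .$$
The function $\kappa$ is an increasing bijection from $(\lambda_0,\infty)$ onto $(0,\infty)$. Finally, let
$$\Theta(v)=\sum_{j\in\mathbb Z}(-1)^{nj}e^{-\pi(L/M)(\nu-j)^2+2\pi i(\nu-j)v/M},\qquad 
\Psi(z)=\frac{\mathrm{const}\cdot\Theta(v(z))}{R(z)^{1/2}\,\vartheta_1(\pi v(z)/M\,|\,iL/M)} .$$
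Here $\vartheta_1$ is Jacobi's odd theta function, and the constant is chosen so that $\max_{|z|=r_0}|\Psi|=1$.

**Theorem 2.** *Fix $\delta>0$. Suppose that $\lambda>\lambda_0$ and that $\varepsilon=1/n+1/\nu$ is sufficiently small. Then $p$ is unique up to a constant factor, which can be chosen so that*
$$e^{i\omega z/2}p(z)=e^{n\Phi(z)}\left[\Psi(z)+O\Big(\varepsilon\,\frac{1+|z|}{|R(z)|^{1/2}}\Big)\right]\qquad\text{when }\operatorname{dist}(z,\gamma)\ge\delta/\lambda .$$
*At points of $\gamma$ at distance at least $\delta/\lambda$ from its four endpoints, the left side equals the sum of the two boundary values of the right side.*

### Consequences

Let $\mu_\lambda$ be the equilibrium measure of [D, CS]. For $\lambda\le\lambda_0$ it is $|d\phi|/\pi$ on the arc $\gamma_\lambda$ of $\{\operatorname{Re}\phi=0\}$ joining $-1$ to $1$. For $\lambda>\lambda_0$ it is $|d\Phi|/\pi$ on $\gamma$. Near infinity, $\int(z-t)^{-1}d\mu_\lambda(t)$ equals $d\phi/dz-i\lambda/2$ or $\Phi'-i\lambda/2$, respectively. Put $\mu_\infty=\frac12(\delta_{-1}+\delta_1)$.

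**Corollary 3.** *(i) There is $n_0$ such that, for all $n\ge n_0$ and all $\omega\ge0$, either Theorem 1 applies with $\eta\le Cn^{-1/3}$ or Theorem 2 applies with $\varepsilon\le Cn^{-1/3}$.*

*(ii) If $n\to\infty$ and $\omega/n\to\lambda_*\in[0,\infty]$ in any manner, then $\frac1n\sum_{p(z)=0}\delta_z\to\mu_{\lambda_*}$ weakly.*

**Theorem 4.** *Let $n$ be odd and sufficiently large. Let $\omega_{n,1}<\omega_{n,2}<\cdots$ be the distinct positive zeros of $D_n$.*

*(a) For $1\le j\le c\sqrt n$ we have $\omega_{n,j}=\tilde\omega_j+O(j^2/n)$, where $\tilde\omega_j$ is the unique $\omega\in(n,2n)$ with $|s_{j-1}|=1$. In particular, for fixed $j$,*
$$\omega_{n,j}=\lambda_0n+\frac{\lambda_0}{S_0}\left[\Big(j-\frac12\Big)\log\frac{4S_0^3n}{\lambda_0^2}-\log\frac{(j-1)!}{\sqrt{2\pi}}\right]+O_j\Big(\frac{\log^2n}n\Big).$$

*(b) For all $j\ge1$,*
$$\omega_{n,j}=n\,\kappa^{-1}\Big(\frac{j-1/2}{n}\Big)+O\Big(\frac1j+\frac1n\Big).$$

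## 3. The common set-up

The usual matrix Riemann–Hilbert problem has no solution at a kissing point. We therefore prove an a priori estimate for $p$ itself.

For an arc $\Gamma$ from $-1$ to $1$, set
$$\psi(z)=e^{i\omega z/2}p(z),\qquad q(z)=\frac{e^{-i\omega z/2}}{2\pi i}\int_\Gamma\frac{p(t)e^{i\omega t}}{t-z}\,dt .$$
Then $q_+-q_-=\psi$ on $\Gamma$, where $+$ denotes the left side. The singularities of $q$ at $\pm1$ are at most logarithmic. Orthogonality gives $e^{i\omega z/2}q=O(z^{-n-1})$ at infinity.

We will form combinations $A,B$ of $\psi,q$ with smooth coefficients, such that $A=\psi\mp q$ and $B=q$ next to the $\pm$ side of a cut. On that cut,
$$A_+=-B_-,\qquad B_+=A_-. \tag{1}$$
Also $\psi=A_++A_-$ there. Reversing the orientation and changing the signs of $q$ and $B$ preserves these relations. So near an endpoint $z_0$ of the cut we may assume that the cut is oriented towards $z_0$.

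Two configurations will occur in a simply connected neighbourhood $U$ of $z_0$.

**Hard edge.** Here $z_0=\pm1$. There is a function $\xi$ such that $\xi^2$ is a conformal coordinate on $U$ centred at $z_0$, with $|\arg\xi|\le\pi$ and $\xi_+=e^{i\pi}\xi_-$. We have $B=q$ and $A=\psi+\chi q$, where $|\chi|\le1$ and $\chi=\mp1$ for $\pm\arg\xi\ge\pi/3$.

**Soft edge.** Here $z_0$ is an interior point of $\Gamma$, so $q_\pm$ continue holomorphically to $U$. There is a conformal coordinate $\zeta$ in which the cut is $\zeta<0$, and $\xi=-\frac23\zeta^{3/2}$. We have
$$(A,B)=\begin{cases}(\psi\mp tq_\pm,\ q_\pm),&\pi/3\le\pm\arg\zeta\le\pi,\\ (\psi,\ q_+-t\psi),&|\arg\zeta|\le\pi/3.\end{cases}$$
The function $t\in[0,1]$ passes from $0$ to $1$ across each sector. In the outer sectors it equals $1$ next to the cut, and in the middle sector it equals $1$ next to $\arg\zeta=-\pi/3$. It varies only where $|\operatorname{Re}\xi|\ge|\xi|/2$.

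**Lemma 5.** *In either case there are functions $A^\circ,B^\circ$, holomorphic in $U$ off the cut, which satisfy (1) and are $O(|z-z_0|^{-1/4})$ as $z\to z_0$, such that for $|\xi|\ge C$*
$$|(A-A^\circ)e^{-\xi}|+|(B-B^\circ)e^{\xi}|\le\frac C{|\xi|}\big(|Ae^{-\xi}|+|Be^\xi|\big).$$

*Proof.* At a hard edge, define $\alpha,\tilde\alpha$ by
$$(\psi,q)=\alpha\,\big(I_0(\xi),\tfrac i\pi K_0(\xi)\big)+\tilde\alpha\,\xi\big(I_0'(\xi),\tfrac i\pi K_0'(\xi)\big).$$
The two vectors on the right have constant nonzero determinant. They have the same jump as $(\psi,q)$, because $K_0(e^{\pm i\pi}\xi)=K_0(\xi)\mp i\pi I_0(\xi)$. Thus $\alpha,\tilde\alpha$ have no jump and grow at most like a power of a logarithm, so they are holomorphic in $U$. Take
$$A^\circ=(2\pi\xi)^{-1/2}e^\xi(\alpha+\tilde\alpha\xi),\qquad B^\circ=i(2\pi\xi)^{-1/2}e^{-\xi}(\alpha-\tilde\alpha\xi).$$

At a soft edge, let $y_j(\zeta)=e^{2\pi ij/3}\operatorname{Ai}(e^{2\pi ij/3}\zeta)$. Since $y_0+y_1+y_{-1}=0$ and $\psi+q_--q_+=0$, there are holomorphic $\alpha,\tilde\alpha$ with
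$$(\psi,q_-,-q_+)=\alpha\,(y_0,y_1,y_{-1})+\tilde\alpha\,(y_0',y_1',y_{-1}').$$
Take
$$A^\circ=\frac{\zeta^{-1/4}e^{\xi}}{2\sqrt\pi}(\alpha-\tilde\alpha\zeta^{1/2}),\qquad B^\circ=\frac{i\zeta^{-1/4}e^{-\xi}}{2\sqrt\pi}(\alpha+\tilde\alpha\zeta^{1/2}).$$

In both cases (1) follows by substitution. By the connection formulas just quoted, each of $A,B$ is expressed at each point through a single rotated $K_0$ or $\operatorname{Ai}$ and its derivative, within the sector of validity of the standard expansion. Where $|\operatorname{Re}\xi|\geq|\xi|/2$ there may be an additional term of relative size $O(e^{-|\xi|})$. The leading terms are $A^\circ,B^\circ$. This proves the inequality with $A^\circ,B^\circ$ on the right, which implies the stated one for large $|\xi|$. ∎

## 4. Proof of Theorem 1

Take $\Gamma=[-1,1]$, and assume first that $1\le\lambda\le2$. Since $\eta$ is small, $n$ is large and $k\le\sqrt n$. The inequality $|s_k|\le1$ then gives $h\ge-Cn^{-1/2}\log n$.

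**Step 1: a coordinate at the saddle.** The function $\phi$ has a simple critical point at $i\rho$, with $2\phi(i\rho)=h+i\pi$. For $w_c$ near $i\rho$ put
$$b(w)=\frac{w-w_c}{1-ww_c},\qquad\text{so that}\qquad b(1/w)=1/b(w).$$
We seek numbers $w_c,l$ and a bounded holomorphic function $y$ on a small fixed disc about $b=0$ such that
$$2\phi\Big(\frac{b+w_c}{1+bw_c}\Big)+\frac{2k}n\,y(b)=l+b^2e^{2y(b)} . \tag{2}$$
For $k/n=0$ there is a solution with $w_c=i\rho$ and $y(0)=\frac12\log(2S^3/\lambda^2)$. To obtain this value, put $w=i\rho e^{-i\theta}$. Then $2\phi=h+i\pi+S\theta^2/2+O(\theta^3)$ and $b=\lambda\theta/(2S)+O(\theta^2)$.

The linearisation of (2) at this solution is invertible. Varying $l$ gives the constants, varying $w_c$ gives a function with a simple zero at $b=0$, and varying $y$ gives all multiples of $b^2$. By the implicit function theorem, (2) has a solution within $O(k/n)$ of this one, uniformly in $\lambda$.

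Put $\zeta=be^{y(b)}$, $\zeta_1=e^{y(0)}$ and $\phi_k=\phi-(k/n)\log b$. Equation (2), and its value at $b=0$, give
$$e^{-2n\phi_k}=E\zeta^{2k}e^{-n\zeta^2},\qquad E=(-1)^ne^{-nh}\Big(\frac{2n}{N}\Big)^{k}(1+O(\eta)),\qquad \zeta_1^2=\frac N{2n}(1+O(\eta)). \tag{3}$$

**Step 2: a function on the sphere.** Choose small fixed discs about $w=\pm1,\ w_c,\ 1/w_c$, forming a set invariant under $w\mapsto1/w$. Their size depends on $\delta$. Divide each into an inner disc and an annulus.

Off $[-1,1]$, the function $\chi_0$ jumps on the circle $|w|=\rho$ and on the real segments $1<|w|<\rho$. On the circle, $2\operatorname{Re}\phi=h+S(1-\sin\arg w)$. On the segments, $\operatorname{Re}\phi=\log|w|$. So, outside the inner discs, $\operatorname{Re}\phi_k\ge c$ on a thin fixed neighbourhood of these curves. Smooth $\chi_0$ within that neighbourhood to get $\chi$, with $|\chi|\leq1$ and bounded gradient.

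Let $A=\psi+\chi q$, $B=q$ and $d=(1-w^{-2})^{1/2}$. For $|w|>1$ define
$$G(w)=d\,Ae^{-n\phi_k(w)},\qquad G(1/w)=-iwd\,Be^{n\phi_k(w)} . \tag{4}$$
On $(-1,1)$ we have $w_+w_-=1$ and $d_+=iw_-d_-$. Hence (1) shows that $G$ is holomorphic across the unit circle away from $\pm1$. It is also holomorphic at $\infty$ and, by orthogonality, at $0$.

Let $\|G\|>0$ be its supremum outside the inner discs. In that region, for $|w|>1$,
$$\bar\partial G=iw^{-1}(\bar\partial\chi)\,e^{-2n\phi_k}G(1/w)=O(e^{-cn}\|G\|),$$
while $\bar\partial G=0$ for $|w|<1$.

**Step 3: local replacements.** At $\pm1$, use Lemma 5 with $\xi=n(\phi_k-\phi_k(\pm1))$. Its hypotheses hold on the annuli, because along the real segments $|\arg\xi|$ is close to $\arctan(\lambda/2)\le\pi/4$. Substituting $A^\circ,B^\circ$ in (4) gives a function $G^\circ$ holomorphic in the disc, with $G-G^\circ=O(\|G\|/n)$ on the annulus.

At $w_c$, let $\pi_j$ be the monic orthogonal polynomials for $e^{-ns^2}$ on $\mathbb R$. Their squared norms are $\mathsf h_j=\sqrt{2\pi}\,j!\,(2n)^{-j-1/2}$. Let $\mathcal C_j$ be the entire continuation from $\operatorname{Im}\zeta>0$ of
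$$\frac1{2\pi i}\int_{\mathbb R}\frac{\pi_j(s)e^{-ns^2}}{s-\zeta}\,ds,$$
and put $\widehat{\mathcal C}_j=\mathcal C_j+\chi\pi_je^{-n\zeta^2}$. On the annulus, for $j\le k$,
$$\pi_j=\zeta^j(1+O(\eta)),\qquad \widehat{\mathcal C}_j=\frac{i\mathsf h_j}{2\pi}\,\zeta^{-j-1}(1+O(\eta)). \tag{5}$$

The first estimate holds because the zeros of $\pi_j$ are symmetric and their squares sum to $j(j-1)/(2n)$. For the second, orthogonality shows that $\pi_j$ times the Cauchy transform of $\pi_je^{-ns^2}$ is the Cauchy transform of $\pi_j^2e^{-ns^2}$. Now use
$$\frac1{s-\zeta}=-\frac1\zeta-\frac s{\zeta^2}+\frac{s^2}{\zeta^2(s-\zeta)},\qquad \int s^2\pi_j^2e^{-ns^2}ds=\frac{2j+1}{2n}\mathsf h_j .$$
When $\zeta$ is near the real axis, indent the contour. Also, $\widehat{\mathcal C}_j$ differs from the Cauchy transform only where $|\operatorname{Im}\zeta|\le\frac12|\operatorname{Re}\zeta|$. Both corrections are $O(C^je^{-cn})$, which is negligible since $\mathsf h_j\ge(2n)^{-j-1}$ and $j\le\sqrt n$. This proves (5).

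Put $t_j=iE\mathsf h_j/(2\pi)$ and $1/t_{-1}=0$. By (3),
$$t_k=i\zeta_1s_k(1+O(\eta)),\qquad \frac1{t_{k-1}}=\frac{\zeta_1}{is_{k-1}}(1+O(\eta)),\qquad \frac{t_k}{t_{k-1}}=\frac k{2n}. \tag{6}$$
In particular $t_k$ and $1/t_{k-1}$ are bounded.

Let $Y(w)=iw^{-1}G(1/w)$. By (3) and (4), both $\zeta^kY$ and $\zeta^{-k}G-\chi Ee^{-n\zeta^2}\zeta^kY$ are holomorphic in the disc. Since $\pi_k\mathcal C_{k-1}-\pi_{k-1}\mathcal C_k$ is a nonzero constant, there are holomorphic $\alpha,\tilde\alpha$ with
$$(\zeta^kY,\ \zeta^{-k}G)=\alpha\,(\pi_k,\ E\widehat{\mathcal C}_k)+\frac{\tilde\alpha}{t_{k-1}}\,(\pi_{k-1},\ E\widehat{\mathcal C}_{k-1}).$$
For $k=0$ the last term is replaced by $\tilde\alpha\,(0,1)$. By (5), on the annulus
$$Y=\alpha+\frac{\tilde\alpha}{t_{k-1}\zeta},\qquad G=\tilde\alpha+\frac{t_k\alpha}\zeta,$$
up to errors $O(\eta(|\alpha|+|\tilde\alpha|))$. This linear system has bounded coefficients and determinant $1+O(\eta)$. So $\alpha,\tilde\alpha=O(\|G\|)$ on the annulus, and hence in the disc. Define
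$$G^\circ(w)=\tilde\alpha+\frac{t_k\alpha}{\zeta},\qquad G^\circ(1/w)=-iw\Big(\alpha+\frac{\tilde\alpha}{t_{k-1}\zeta}\Big).$$
Then $G-G^\circ=O(\eta\|G\|)$ on the annuli about $w_c$ and $1/w_c$.

**Step 4: Liouville's theorem.** Use cutoffs in the four annuli to glue $G$ to the functions $G^\circ$. The result $\tilde G$ has at most simple poles at $w_c$ and $1/w_c$. Elsewhere $\bar\partial\tilde G=O(\eta\|G\|)$, with support in a fixed bounded set. Subtracting the area Cauchy transform of this derivative leaves a rational function, so
$$\tilde G=g_0+g_+b^{-1}+g_-b+O(\eta\|G\|).$$
The error term is holomorphic near the two poles.

Compare Laurent coefficients at the poles, using (6). Write $\alpha_0,\tilde\alpha_0$ for the values at $w_c$. Up to errors $O(\eta\|G\|)$,
$$g_+=is_k\alpha_0,\qquad g_-=\frac{\rho\tilde\alpha_0}{is_{k-1}},\qquad g_0=\tilde\alpha_0+O(|s_k|\,\|G\|)=\rho\alpha_0+O(\|G\|/|s_{k-1}|).$$
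We have $s_k/s_{k-1}=O(\eta)$. Outside the inner discs we also have $i/(\rho b)=\beta\,(1+O(k/n))$. Therefore
$$G=g_0G_0+O(\eta\|G\|)$$
there. Hence $\|G\|\le C|g_0|+C\eta\|G\|$. For small $\eta$ this gives $g_0\ne0$ and $G=g_0(G_0+O(\eta))$.

The map $p\mapsto g_0$ is linear and has trivial kernel, which proves uniqueness. The formula follows from (4), from $\psi=A-\chi B$, and from $b^{-k}=(\rho/i)^k\beta^k(1+O(\eta))$. Replacing $\chi$ by $\chi_0$ adds only $O(e^{-cn})$ to the first bracket.

If $\lambda<1$, then $\operatorname{Re}\phi\ge\log4-17/16>0$ on the whole circle $|w|=4$. The same proof applies with $\phi_k=\phi$, with only the discs at $\pm1$, and with $g_\pm=0$. ∎

## 5. Uniform geometry of the two arcs

**Lemma 6.** *The number $x$ exists, is unique and analytic in $\lambda>\lambda_0$, and tends to $0$ as $\lambda\downarrow\lambda_0$.*

*The set $Z=\{\operatorname{Re}\Phi=0\}$ consists of $\gamma_1,\sigma,\gamma_2$ and two unbounded arcs $\ell_-,\ell_+$ starting at $-\bar a,a$. Apart from $\pm1$ it lies in the upper half-plane. Its complement has a lower component $\Omega^+$, in which $\gamma_1,\gamma_2$ are slits, and an upper component $\Omega^-$. A branch of $\Phi$ maps $\Omega^\pm$ conformally onto $\{\pm\operatorname{Re}\Phi>0\}$.*

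*With $u(z)=\int_1^zdt/R$, and with $\Phi$ taken modulo $2\pi i$, the jumps are:*

| arc | $u_+$ | $\Phi_+$ | $R^{1/2}_+/R^{1/2}_-$ |
|---|---|---|---|
| $\gamma_2$ | $-u_-$ | $-\Phi_-$ | $i$ |
| $\sigma$ | $u_-+iL$ | $\Phi_-+i\pi$ | $-1$ |
| $\gamma_1$ | $M-u_-$ | $-2\pi i\kappa-\Phi_-$ | $-i$ |

*Proof.* We have $\partial_xI>0$ for $x>0$, and direct integration gives $I(\lambda,0)=2h(\lambda)/\lambda$. The inequality $y-1\ge\log y$ gives $I(\lambda,1)>0$. This proves the claims about $x$.

Take the branch of $R$ that is negative on the imaginary axis. Integrating around a large right half-disc shows that the periods of $d\Phi$ and $du$ around $[a,1]$ are $i\pi+\lambda I/2=i\pi$ and $iL$. Along the segment from $a$ to $-\bar a$, their integrals are $-i\pi\kappa$ and $M/2$. Here $\kappa$ and $M$ are real by the symmetry $s\mapsto-s$. Also
$$\Phi=i\lambda z/2+\log z+\mathrm{const}+O(1/z)\qquad(z\to\infty).$$
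So all periods of $d\Phi$ are imaginary. Hence $|\operatorname{Re}\Phi|$ is a single-valued subharmonic function, independent of the choice of cuts, and it vanishes at the four branch points.

Its zero set $Z$ is a graph symmetric about the imaginary axis. The vertices $\pm1$ have degree one, the vertices $a,-\bar a$ have degree three, and there are two unbounded ends, one on each side. By the maximum principle $Z$ contains no closed curve. It crosses the imaginary axis exactly once, since $\operatorname{Re}\Phi(it)$ decreases strictly from $+\infty$ to $-\infty$. Thus the part of $Z$ in the right half-plane is a forest with one vertex of degree three and three ends. It must consist of three arcs joining $a$ to $1$, to the imaginary axis, and to infinity.

For real $z\ne0,\pm1$, the number
$$\Phi'(z)^2=-\frac{\lambda^2}4\,\frac{z^2-4iz/\lambda-|a|^2}{z^2-1}$$
is not real. So $\operatorname{Re}\Phi$ is strictly monotone on $(0,1)$ and on $(1,\infty)$, and $Z\cap\mathbb R=\{\pm1\}$. The position of $Z$ and the description of $\Omega^\pm$ follow.

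On the simply connected domain $\Omega^\pm$, the positive harmonic function $\pm\operatorname{Re}\Phi$ vanishes on the boundary except at one prime end. It is therefore a multiple of a Poisson kernel, so $\Phi$ is a conformal map onto a half-plane.

Finally, $\sigma$ lies in the upper half-plane and crosses the imaginary axis once, so it may be replaced by the straight segment when computing integrals. The table follows from the periods above. ∎

We call $|d\Phi|$ the *flat metric*. The arcs $\gamma_1,\gamma_2$ have flat length $\pi/2$, and $\sigma$ has flat length $\pi\kappa$.

**Lemma 7.** *Uniformly for $\lambda>\lambda_0$:*

1. *$\lambda|1-a|\asymp1$ and $x^2\asymp\min(\kappa,1)$.*
2. *$\min(L,M)\asymp1$ and $L=(\lambda/S)\log(1/x^2)+O(1)$. Hence $L\asymp\log(2+1/\kappa)$.*
3. *A path of diameter at least $\delta/\lambda$, with $\delta\le1$, has flat length at least $c\delta^2$. Moreover $\operatorname{diam}\gamma_j\le C/\lambda$.*
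4. *$\kappa'=1/L$, the function $\kappa$ maps $(\lambda_0,\infty)$ onto $(0,\infty)$, and*
$$\lambda-\lambda_0=\frac{\lambda_0}{S_0}\,\kappa\log\frac1\kappa+O(\kappa)\qquad(\kappa\le1). \tag{7}$$

*Proof.* (1) Clearly $\lambda|1-a|\ge2$. With $z=a+s(1-a)$, the period around $[a,1]$ gives
$$\pi=\lambda|1-a|\left|\int_0^1\sqrt{\frac s{1-s}}\sqrt{\frac{z+\bar a}{z+1}}\,ds\right| .$$
Here $\operatorname{Re}(z+\bar a)\ge s$, and the arguments of $z+\bar a$ and $z+1$ are at most $\arctan(2/\lambda_0)$ in modulus. So the second root has real part at least $c\sqrt s$, and $\lambda|1-a|\le C$.

In the integrals defining $\kappa$ and $M$, the quantity $1-(s+2i/\lambda)^2$ is bounded and has real part at least $1-x^2$. Hence $\kappa\ge c\lambda x^2$ and $M\ge c$. If $x\le1/2$, then $\lambda\le C$, $\kappa\le Cx^2$ and $M\le C$. This proves (1).

(2) Clearly $L\ge c$, and $L\le C$ if $x\ge1/2$. The formula for $L$ follows by freezing the factor $1+t^2$ near $t=2/\lambda$.

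(3) We have $|\Phi'|^2=\frac{\lambda^2}4\big|\frac{z-a}{z-1}\big|\big|\frac{z+\bar a}{z+1}\big|$. By (1), $|\Phi'|\ge c\lambda\delta$ outside the discs of radius $\delta/(8\lambda)$ about $a$ and $-\bar a$. A path of diameter $D$ has length at least $D-\delta/(2\lambda)$ outside these discs. Both claims follow.

(4) We have $\Phi'^2=-\lambda^2/4+(i\lambda z+\mathrm{const})/(z^2-1)$. So $\partial_\lambda\Phi'$ is a quadratic polynomial divided by $R$, and it equals $i/2+O(z^{-2})$ at infinity. On the torus $\mathbb C/(M\mathbb Z+iL\mathbb Z)$, with $u_\infty=u(\infty)$, this means
$$\partial_\lambda\Phi'\,dz=\tfrac i2\,[\wp(u-u_\infty)+\wp(u+u_\infty)+\mathrm{const}]\,du .$$
By Legendre's relation, its periods $\Pi_M,\Pi_L$ along $M$ and $iL$ satisfy $iL\,\Pi_M-M\,\Pi_L=2\pi$. Differentiating the periods of $d\Phi$ gives $\Pi_L=0$ and $\Pi_M=-2\pi i\kappa'$. Thus $\kappa'=1/L$.

By (1), $\kappa\to0$ as $\lambda\downarrow\lambda_0$, so $\lambda-\lambda_0=\int_0^\kappa L\,d\kappa$. By (2), $\kappa$ is unbounded, and $\lambda-\lambda_0=O(\kappa\log(2/\kappa))$ for $\kappa\le1$. Then (2) gives $L=(\lambda_0/S_0)\log(1/\kappa)+O(1)$, and (7) follows. ∎

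## 6. Proof of Theorem 2

### A $\bar\partial$ estimate on long tori

The torus degenerates both as $\lambda\downarrow\lambda_0$ and as $\lambda\to\infty$. The next lemma is uniform in both limits. By allowing one pole, it is also uniform across the theta divisor.

Let $\Lambda=\mathbb Z+iT\mathbb Z$ with $T\ge1$. A *section* is a function satisfying
$$f(v+1)=e^{2\pi i\alpha_1}f(v),\qquad f(v+iT)=e^{2\pi i\alpha_2}f(v),$$
where $\alpha_1,\alpha_2$ are given real numbers. Replacing $v$ by $-v$ if necessary, assume $0\le\alpha_1\le\frac12$. Put
$$Q=e^{-2\pi\alpha_1T-2\pi i\alpha_2},\qquad W(v)=1+\frac1{\operatorname{dist}(v,\Lambda)} .$$

**Lemma 8.** *The following hold with absolute constants.*

*(i) For each bounded section $g$ there is a section $f$ with $\bar\partial f=g$ off $\Lambda$ and $|f|\le CW\,(\|g\|_{L^\infty}+\|g\|_{L^1(\mathbb C/\Lambda)})$.*

*(ii) The meromorphic sections with at most simple poles, all on $\Lambda$, are the multiples of one section $f_*$. It satisfies $|f_*|\le CW$ and, near $0$,*
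$$f_*(v)=(1-Q)\big(v^{-1}+O(1)\big)-2\pi ie^{2\pi i\alpha_1v}.$$

*Proof.* Let $k_0(v)=2\pi i\,e^{2\pi i\alpha_1v}/(e^{2\pi iv}-1)$. For $\alpha_1>0$, the Kronecker kernel
$$K(v)=\sum_{m\in\mathbb Z}e^{-2\pi i\alpha_2m}k_0(v+imT)$$
is a meromorphic section with residue $1$ at $0$. Add $2\pi iQ^me^{2\pi i\alpha_1v}$ to each term with $m\ge0$, and call the new sum $K_1$. Then
$$K(v)=K_1(v)-\frac{2\pi i\,e^{2\pi i\alpha_1v}}{1-Q}.$$
For $0\le\operatorname{Im}v\le T$, the $m$-th term of $K_1$ is $O(W(v)e^{-\pi|\operatorname{Im}v+mT|})$. So $K_1=O(W)$ in this strip. If $|Q|\ge\frac12$, the same bound for $K_1$ holds for $|\operatorname{Im}v|\le T$.

If $|1-Q|\ge\frac12$, then $K=O(W)$ everywhere, since $|K|$ is periodic. In this case take
$$f(v)=\frac1\pi\int K(v-v')g(v')\,dA(v'),$$
integrating over $[0,1]+i[0,T]$. If $|1-Q|<\frac12$, use instead the kernel
$$K(v-v')-e^{-2\pi i\alpha_1v'}K(v)=K_1(v-v')-e^{-2\pi i\alpha_1v'}K_1(v).$$
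It is $O(W(v-v')+W(v))$ for $v,v'$ in the rectangle. This proves (i).

For (ii), take $f_*=(1-Q)K$. The space is one-dimensional by the Riemann–Roch theorem. The kernels used, and $f_*$, extend continuously to $\alpha_1=0$ with the same bounds. ∎

By Lemma 7(2), multiplication by a number of modulus $\asymp1$ takes $M\mathbb Z+iL\mathbb Z$ to such a lattice. So Lemma 8 applies to our torus. We use it in the variable $v=u-u_\infty$, and regard $W$ as a function of $u$.

### The proof

**Step 1: a section on the torus.** Take $\Gamma=\gamma_1\cup\sigma\cup\gamma_2$, and put
$$(A,B)=(\psi+\chi q,\ q)\ \text{ in }\Omega^+,\qquad (A,B)=(\psi,\ q+\chi\psi)\ \text{ in }\Omega^- .$$
The boundary values of $\chi$ are as follows.

* On $\partial\Omega^+$: $\chi=\mp1$ on the $\pm$ side of $\gamma$, and $\chi=0$ elsewhere.
* On $\partial\Omega^-$: $\chi=-1$ on $\sigma$, and $\chi=0$ elsewhere.

In the half-plane coordinate $\Phi$ these are step functions, with six and two steps respectively. Extend a step located at $\Phi_0$ into the half-plane as a fixed smooth monotone function of $\arg(\Phi-\Phi_0)$, which varies only in the sector $|\operatorname{Re}\Phi|\ge\frac12|\Phi-\Phi_0|$. Let $\chi$ be the sum of these extensions.

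Then $A,B$ are holomorphic across $\sigma$ and $\ell_\pm$, and satisfy (1) on $\gamma$. Define
$$f(u(z))=R^{1/2}Ae^{-n\Phi},\qquad f(-u(z))=-iR^{1/2}Be^{n\Phi}. \tag{8}$$
By (1) and the table in Lemma 6, $f$ extends to a function with
$$f(u+iL)=-(-1)^nf(u),\qquad f(u+M)=-e^{2\pi i\nu}f(u). \tag{9}$$
It is smooth away from the half-periods and $\pm u_\infty$. For large $z$, we have $\chi\ne0$ only where $|\operatorname{Re}\Phi|\ge c|\Phi|$. Together with orthogonality, this shows that $f$ is bounded near $-u_\infty$ and that $f/W$ is bounded near $u_\infty$. Moreover,
$$|\bar\partial f(u)|\le|\nabla_u\chi|\,e^{-2n|\operatorname{Re}\Phi|}\,|f(-u)| . \tag{10}$$

**Step 2: the endpoints.** Around each endpoint $z_0$ take the flat disc of radius $r$. Here $r=\frac12$ at $\pm1$, and $r=\frac12\min(\kappa,1)$ at $a,-\bar a$. Thus $nr\ge c/\varepsilon$. By the edge lengths $\pi/2$ and $\pi\kappa$, these discs are disjoint, and each meets only the sectors based at its own centre.

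Let $m=1$ at $\pm1$ and $m=3$ at $a,-\bar a$. On the torus, $\tau=((\Phi-\Phi(z_0))/r)^{1/m}$ maps the lifted disc conformally onto $|\tau|<1$. So $u$ is a univalent function of $\tau$.

From $d\Phi/du=\frac{i\lambda}2(z-a)(z+\bar a)$ and $dz/du=R$, the leading coefficient of $\Phi-\Phi(z_0)$ in powers of $u-u(z_0)$ has modulus
$$\tfrac12\lambda|a^2-1|\asymp1\ \text{ at }\pm1,\qquad \tfrac16\lambda x^2|a^2-1|\asymp\min(\kappa,1)\ \text{ at }a,-\bar a .$$
Hence $|du/d\tau|\asymp1$ at $\tau=0$. The disc does not contain $u_\infty$, so Koebe's theorems give $|du/d\tau|\asymp1$ and $W\le C$ for $|\tau|\le\frac12$.

Fix a small $\tau_0=\tau_0(\delta)<\frac14$. Let $\|f\|\in(0,\infty)$ be the supremum of $|f|/W$ outside the four inner discs $|\tau|<\tau_0$. Apply Lemma 5 with $\xi=n(\Phi-\Phi(z_0))$, and substitute $A^\circ,B^\circ$ in (8). This gives a holomorphic function $f^\circ$ in each disc, with
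$$f-f^\circ=O(\varepsilon\|f\|)\qquad\text{for }\tau_0\le|\tau|\le2\tau_0 .$$

**Step 3: the sectors.** Consider a point of a sector outside the inner discs, and write $|\Phi-\Phi_0|=sr$, where $s\ge\tau_0^3$. Let the base point be the point on the axis of the sector with $s=1/8$. There $r|du/d\Phi|\asymp1$, by Step 2. The two points are at hyperbolic distance $O(\log(2+s))$ in the half-plane.

On the half-plane, $u(\Phi)$ is univalent and omits $\pm u_\infty$ and their lattice translates. Koebe's distortion and one-quarter theorems therefore give
$$\big(r|du/d\Phi|\big)^{\pm1}\le C(1+s)^C,\qquad W(\pm u)\le C(1+s)^C .$$
The corresponding summand of $\chi$ has $\Phi$-gradient $O(1/(sr))$. So its contribution to (10) is at most $C(1+s)^Ce^{-nrs}\|f\|$. The area element in $u$ is at most $C(1+s)^C\,ds\,d\arg(\Phi-\Phi_0)$. Hence, outside the inner discs, $\bar\partial f$ is $O(e^{-c/\varepsilon}\|f\|)$ in both $L^\infty$ and $L^1$.

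**Step 4: conclusion.** Glue $f$ to the functions $f^\circ$ by cutoffs in the annuli. The $\bar\partial$-derivative of the result is $O(\varepsilon\|f\|)$ in $L^\infty$ and $L^1$. Subtract the solution given by Lemma 8(i). What remains is a meromorphic section with at most a simple pole at $u_\infty$. Thus, outside the inner discs,
$$f=g_0f_*+O(\varepsilon\|f\|W)$$
for a number $g_0$ depending linearly on $p$. It follows that $\|f\|\le C|g_0|+C\varepsilon\|f\|$. For small $\varepsilon$ we get $g_0\neq0$, uniqueness of $p$, and $f=g_0(f_*+O(\varepsilon W))$.

The quotient $\Theta(v)/\vartheta_1(\pi v/M\,|\,iL/M)$ has the multipliers (9), so it is a nonzero multiple of $f_*$. Since $v=-1/z+O(z^{-2})$ uniformly, we have $W(\pm u(z))\le C(1+|z|)$. By Lemma 8(ii), the first two Laurent coefficients of $f_*$ cannot both be small. Hence $\max_{|z|=r_0}|f_*R^{-1/2}|\asymp1$.

After normalising $p$, we therefore have, outside the inner discs,
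$$Ae^{-n\Phi}=\Psi+O\Big(\varepsilon\frac{1+|z|}{|R|^{1/2}}\Big),\qquad Be^{n\Phi}=O\Big(\frac{1+|z|}{|R|^{1/2}}\Big).$$
By Lemma 7(3), all points named in the theorem lie outside the inner discs if $\tau_0$ is small.

On $\gamma$, use $\psi=A_++A_-$. In $\Omega^-$, we have $\psi=A$. In $\Omega^+$, we have $\psi=A-\chi B$. If $\chi\neq0$ at a point of $\Omega^+$, then either the point lies in a sector or its horizontal projection in the $\Phi$-plane lies on $\gamma$. In both cases $\operatorname{Re}\Phi$ is at least half its flat distance to $\gamma$. When $\operatorname{dist}(z,\gamma)\ge\delta/\lambda$ this is at least $c\delta^2$, so $\chi B$ is absorbed in the error. ∎

## 7. Proof of Corollary 3

(i) Theorem 1 covers $\lambda<1$, and Theorem 2 covers $\lambda>2$, both with error $O(1/n)$. Let $1\le\lambda\le2$ and $j=\lfloor n^{1/3}\rfloor$. If $k\le j$, then $\eta\le Cn^{-1/3}$. Otherwise $|s_j|>1$, so
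$$-nh\ge j\log(N/j)\ge cn^{1/3}\log n.$$
Then $\lambda-\lambda_0\ge cn^{-2/3}\log n$, and (7) gives $\kappa\ge cn^{-2/3}$. Thus $\varepsilon\le Cn^{-1/3}$.

(ii) By (i), we may pass to a subsequence along which one fixed theorem applies with error tending to zero.

Suppose it is Theorem 1. Then $\lambda_*\le\lambda_0$. For the parameter $\lambda_*$, the function $\operatorname{Re}\phi$ increases along each ray in $1<|w|<\rho$ and is nonnegative on $|w|=\rho$. So its zero set in the closed ellipse $|w|\leq\rho$ is the arc $\gamma_{\lambda_*}$. Take the branch of $w(z)$ with its cut on that arc. For this branch, $\operatorname{Re}\phi>0$ in the rest of the ellipse. Let $X=\gamma_{\lambda_*}$, with the point $2i/\lambda_*$ added if $\lambda_*\geq1$. Put $F_n=p\,e^{i\omega z/2-n\phi}\beta^{-k}$.

Suppose instead it is Theorem 2. We may assume that $\gamma$ converges in the Hausdorff metric to a compact set $X$. If $\lambda_*=\infty$, then $X=\{\pm1\}$ and $\mu_\lambda\to\mu_\infty$, by Lemma 7(3). Otherwise $X$ lies in the graph $\{\operatorname{Re}\Phi=0\}$ for $\lambda_*$, with $x=0$ if $\lambda_*=\lambda_0$. This graph contains no closed curve. Put $F_n=(p\,e^{i\omega z/2-n\Phi})^2$, which has no jump on $\sigma$.

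In both cases $X\cup\operatorname{supp}\mu_{\lambda_*}$ has zero area and connected complement. By the relevant theorem, the $F_n$ are holomorphic and locally uniformly bounded in $\overline{\mathbb C}\setminus X$, and no subsequence tends to zero. By the theorems of Montel and Hurwitz, every limit of the zero counting measures is a probability measure on $X$.

Taking logarithmic derivatives and dividing by $n$ shows that this limit has the same Cauchy transform as $\mu_{\lambda_*}$ near infinity. By analytic continuation the two transforms agree almost everywhere, so the measures are equal. ∎

## 8. Proof of Theorem 4

**A counting principle.** The entire function $D=D_n$ is real on the real axis. Where $D\ne0$, Heine's formula gives
$$p=\mathrm{const}\cdot\big(z^n+i(D'/D)z^{n-1}+\cdots\big).$$
Suppose that $p$ is unique up to a factor for all $\omega$ in an interval. Write
$$z^{-n}\big(1+i\,m(\omega)/z+O(z^{-2})\big)\,p(z)=P_0+P_1/z+\cdots,$$
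where $m$ is any real continuous function. Then $D=0$ if and only if $P_0=0$.

If $P_1\ne0$ throughout the interval, then
$$V:=\frac{iP_0}{P_1}=\frac{D}{D'+mD}$$
is real and continuous there. It vanishes exactly at the zeros of $D$. At each zero it crosses from negative to positive, whatever the multiplicity of that zero of $D$. Hence $D$ has at most one zero in the interval, and exactly one if $V$ has opposite signs at the ends.

The prefactors of $p$ used below have the required form up to a constant, by symmetry about the imaginary axis.

**(a)** For $j\le\sqrt n$, let $T_j=\log|s_{j-1}|$, viewed as a function of $\omega\in[n,2n]$. It is negative at $n$ and positive at $2n$, and $T_j'=S/\lambda+O(j/n)$. So it has a unique zero $\tilde\omega_j$. Since $T_{j+1}=T_j-\log(N/j)$, consecutive zeros are $\asymp\log n$ apart. We have $k=0$ on $[0,\tilde\omega_1]$ and $k=j$ on $(\tilde\omega_j,\tilde\omega_{j+1}]$.

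As $n$ is odd, Theorem 1 shows that a zero of $D$ with $k\le c\sqrt n$ must satisfy
$$G_0(\infty)=1-|s_k|-1/|s_{k-1}|=O(\eta),$$
and that there is no zero with $\lambda<1$. The product of $|s_k|$ and $1/|s_{k-1}|$ is $k/N$, so one of these two numbers is $1+O(\eta)$. Thus every such zero lies in a window $|\omega-\tilde\omega_j|\le C_1j^2/n$.

In this window $k\in\{j-1,j\}$. In either case Theorem 1 gives, after renormalising $p$,
$$(1-w^{-2})^{1/2}e^{i\omega z/2-n\phi}\beta^{1-j}p=1-e^{T_j}\beta+O(j^2/n),\qquad|z|\ge r_0 .$$
Since $\beta=1+iS/(\lambda z)+O(z^{-2})$, we get $P_1\ne0$ and
$$V=(\lambda/S)\,T_j+O(T_j^2+j^2/n).$$
Choose $C_1$ large and then $c$ small. Then $V$ changes sign across each window, so each window contains exactly one zero. This proves the first claim. The expansion for fixed $j$ follows by expanding the equation $T_j=0$ at $\lambda_0$.

**(b)** Let $\hat\omega_j=n\kappa^{-1}((j-\frac12)/n)$. Consider the cell $j-1\le\nu\le j$, and put $\theta=\nu-j+\frac12$. If $j\ge J$, a large absolute constant, then Theorem 2 applies throughout the cell, with $\varepsilon\asymp1/j+1/n$. By Lemma 7, $d\nu/d\omega=1/L$, and $L$ varies by a bounded factor in the cell. So $L\theta$ is comparable to $\omega-\hat\omega_j$ and has the same sign.

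The multipliers (9) are now $1$ along $iL$ and $e^{2\pi i\theta}$ along $M$. In Lemma 8 this gives $Q=e^{-2\pi|\theta|L/M}$ if $M\le L$, and $Q=e^{\pm2\pi i\theta}$ if $L<M$. Write $\Psi=\Psi_0+\Psi_1/z+\cdots$. Since $\min(L,M)\asymp1$, Lemma 8(ii) gives in both cases
$$|\Psi_0|\asymp|1-Q|\asymp\min(1,L|\theta|).$$
It also gives $|\Psi_1|\asymp1$ when $L|\theta|$ is small.

Apply the counting principle to $p\,e^{i\omega z/2-n\Phi}$. Theorem 2 gives $P_0=\Psi_0+O(\varepsilon)$ and $P_1=\Psi_1+O(\varepsilon)$. So every zero of $D$ in the cell lies in a window
$$|\omega-\hat\omega_j|\le C_1(1/j+1/n),$$
and $P_1\ne0$ in this window.

Pairing terms in the series shows that $\Theta(-iL\theta)=0$. Thus $\Psi$ vanishes at $1/z=iL\theta+O(L^2\theta^2)$, and
$$V=L\theta+O(L^2\theta^2+\varepsilon).$$
Choose $C_1$ large and then $J$ and $n$ large. Then $V$ changes sign across the window. Hence each cell with $j\ge J$ contains exactly one zero of $D$, at distance $O(1/j+1/n)$ from $\hat\omega_j$.

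It remains to match the indices. For $j\le J$, part (a) and (7) show that both $\omega_{n,j}$ and $\hat\omega_j$ equal
$$\lambda_0n+\frac{\lambda_0}{S_0}\Big(j-\frac12\Big)\log n+O(1).$$
This proves (b) for $j\le J$. The $J$-th cell extends a distance $\asymp\log n$ on each side of $\hat\omega_J$, so its zero is $\omega_{n,J}$. Consequently the zero in the $j$-th cell is $\omega_{n,j}$ for every $j\ge J$. ∎

## References

[B] A. Barhoumi, *Strong asymptotics of Jacobi-type kissing polynomials*, arXiv:2101.04147.

[BCD] A. Barhoumi, A. F. Celsus, A. Deaño, *Global phase portrait and large degree asymptotics for the kissing polynomials*, arXiv:2008.08724.

[BL] M. Bertola, S. Y. Lee, *First colonization of a spectral outpost in random matrix theory*, arXiv:0711.3625.

[BLM] M. Bertola, S. Y. Lee, M. Y. Mo, *Mesoscopic colonization of a spectral band*, arXiv:0904.1171.

[BM] M. Bertola, M. Y. Mo, *Commuting difference operators, spinor bundles and the asymptotics of orthogonal polynomials with respect to varying complex weights*, Adv. Math. 220 (2009).

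[C] T. Claeys, *The birth of a cut in unitary random matrix ensembles*, arXiv:0711.2609.

[CDHI] A. F. Celsus, A. Deaño, D. Huybrechs, A. Iserles, *The kissing polynomials and their Hankel determinants*, arXiv:1504.07297.

[CS] A. F. Celsus, G. L. F. Silva, *Supercritical regime for the kissing polynomials*, arXiv:1903.00960.

[D] A. Deaño, *Large degree asymptotics of orthogonal polynomials with respect to an oscillatory weight on a bounded interval*, arXiv:1402.2085.

[DKMVZ] P. Deift, T. Kriecherbauer, K. T.-R. McLaughlin, S. Venakides, X. Zhou, *Strong asymptotics of orthogonal polynomials with respect to exponential weights*, Comm. Pure Appl. Math. 52 (1999).

[E] B. Eynard, *Universal distribution of random matrix eigenvalues near the "birth of a cut" transition*, arXiv:math-ph/0605064.

[FK] B. Fahs, I. Krasovsky, *Splitting of a gap in the bulk of the spectrum of random matrices*, Duke Math. J. 168 (2019).

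[KMVV] A. B. J. Kuijlaars, K. T.-R. McLaughlin, W. Van Assche, M. Vanlessen, *The Riemann–Hilbert approach to strong asymptotics for orthogonal polynomials on $[-1,1]$*, Adv. Math. 188 (2004).

[MM] K. T.-R. McLaughlin, P. D. Miller, *The $\bar\partial$ steepest descent method for orthogonal polynomials on the real line with varying weights*, Int. Math. Res. Not. (2008).

[Mo] M. Y. Mo, *The Riemann–Hilbert approach to double scaling limit of random matrix eigenvalues near the "birth of a cut" transition*, Int. Math. Res. Not. (2008).
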